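\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Z{{\mathbb Z}}
\newcommand{\s}{\sigma}
\newcommand{\scb}{{}^{2}\!B}

\title{Secondary braid groups without a half twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The secondary braid group of Baader and L\"onne is known to be invariant under conjugation among positive braids that contain a half twist. For prime braids without nugatory crossings, we replace the half twist by a pattern of $3n-4$ crossings that may be scattered through the word. The proof extends secondary braid groups to products of band generators divisible by the square of the dual Garside element. There they have a short presentation over the braid group itself.
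\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the behaviour of secondary braid groups under conjugation. Baader and L\"onne~\cite{BL} attach such a group $\scb(\tilde\beta)$ to every positive word $\tilde\beta$ in the generators $\s_1,\dots,\s_{n-1}$ of the braid group $B_n$, taking the presentations of discriminant complements in~\cite{L} as a model. They show that it is unchanged by braid relations and by elementary conjugations $\omega\s_i\to\s_i\omega$. They deduce that conjugate positive braids have isomorphic groups if both contain the half twist $\Delta$. In general, the two moves do not connect the positive words of a conjugacy class. We prove invariance in many such classes nevertheless.

A \emph{$k$-frame} in a positive word is a choice of $k$ occurrences of every generator such that, for each $i$, the chosen letters $\s_i$ and $\s_{i+1}$ alternate. The \emph{thickness} of the word is the largest $k$ for which a $k$-frame exists.

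\begin{theorem}\label{main}
Let $\tilde\alpha$ and $\tilde\beta$ be positive words of thickness at least two that represent conjugate braids $\alpha,\beta\in B_n$. Then
\[
\scb(\tilde\alpha)\quad\cong\quad\scb(\tilde\beta)
\]
as soon as one of the following conditions is met.
\begin{enumerate}
\item The word $\tilde\alpha$ has thickness at least three, possibly after the insertion of one letter.
\item More generally, for some $k\geq 1$ the braid $\alpha^k$ is represented by a positive word that has thickness greater than $2k$, possibly after the insertion of one letter.
\end{enumerate}
\end{theorem}

Thickness at least two is a non-degeneracy condition. It means that every generator occurs at least twice and that the linking graph is connected (Lemma~\ref{twoframe}). If every generator occurs at least twice, the graph is connected exactly when the closure is prime, by a theorem of Cromwell~\cite{Cr}; see also \cite[Section~2]{Fe}. So, given $\tilde\alpha$, all we ask of the conjugate word $\tilde\beta$ is that it use each generator at least twice. Moreover, $\tilde\alpha^k$ always has thickness at least $2k$. Condition~(2) can therefore fail only if no word for any power of $\alpha$ exceeds this trivial bound.

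Condition~(1) holds whenever $(\s_1\cdots\s_{n-1})^3$, with any one letter omitted, is a scattered subword of $\tilde\alpha$. This takes $3n-4$ letters in arbitrary places, whereas a half twist is a factor of length $n(n-1)/2$. For $n\geq5$, Theorem~\ref{main} contains \cite[Theorem~1(2)]{BL}. Indeed, the word for $\Delta$ that alternates between all odd and all even generators has thickness at least two, and if $\alpha$ contains $\Delta$ then $\alpha^2$ contains $\Delta^2=(\s_1\cdots\s_{n-1})^n$.

\medskip

The first consequence needs no hypothesis on the braids beyond non-splitness.

\begin{corollary}\label{powers}
If $\alpha$ and $\beta$ are conjugate positive braids with non-split closures, then $\scb(\tilde\alpha^k)\cong\scb(\tilde\beta^k)$ for every $k\geq3$.
\end{corollary}

The second concerns torus links, which are treated in \cite[Corollary~1]{BL} for $q\geq p$.

\begin{corollary}\label{torus}
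Let $p\geq2$ and $q\geq3$. Let $\tilde\beta$ be a positive word on $p$ strands that uses each generator at least twice and is conjugate to $(\s_1\cdots\s_{p-1})^q$. Then $\scb(\tilde\beta)$ is the discriminant knot group of $x^p+y^q$.
\end{corollary}

Baader and L\"onne suggest that $\scb(\tilde\beta)$ might be an invariant of the link $\hat\beta$. We do not prove this, nor do we prove conjugacy invariance for all positive braids. As far as we know, the only other case in print is that of three strands. There Chen and Suen~\cite{CS} reduce conjugacy to the two moves above and the reflection $\s_1\leftrightarrow\s_2$. Ferretti~\cite{Fe} studies a quotient of $\scb(\tilde\beta)$, the monodromy group. He proves that it is an invariant of prime knots, with finitely many possible exceptions, while for links his invariance statement again assumes a half twist.

\medskip

Our method is to leave the positive braid monoid and work with band generators. We now give the definitions.

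The occurrences of $\s_i$ in $\tilde\beta$ form its $i$-th \emph{column}, and a \emph{brick} is a pair of consecutive letters in a column. Two bricks are \emph{linked} if they share a letter, or if they lie in adjacent columns and their four letters alternate. Bricks and links form the \emph{linking graph} of~\cite{BLL}.

\begin{definition}[\cite{BL}]
The group $\scb(\tilde\beta)$ has one generator $s_a$ for each brick $a$. Generators of linked bricks satisfy the braid relation, and all other pairs commute. In addition, suppose that $a$ is linked with two bricks $j<k$ of an adjacent column, whose bricks are numbered along the word. Then we impose the \emph{cycle relation}
\[
s_k\cdots s_j\,s_a\,s_k\cdots s_{j+1}=s_{k-1}\cdots s_j\,s_a\,s_k\cdots s_j .
\]
\end{definition}

These cycles bound the regions of the linking graph, and the orientation convention is the one used in \cite[Section~4]{BL}. Relations of this form also appear in \cite{L,GM}.

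The \emph{bands} of $B_n$ are the elements
\[
a_{qp}=(\s_{q-1}\cdots\s_{p+1})\,\s_p\,(\s_{q-1}\cdots\s_{p+1})^{-1},\qquad 1\leq p<q\leq n,
\]
pictured as chords between $n$ points on a circle. The \emph{band relations} say that disjoint chords commute and that
\[
a_{rq}a_{qp}=a_{qp}a_{rp}=a_{rp}a_{rq}\qquad(p<q<r).
\]
Let $M\subset B_n$ be the monoid generated by the bands, and put $\delta=\s_{n-1}\cdots\s_1$. We use the following facts about the Garside structure of Birman, Ko and Lee~\cite{BKL}; see also \cite{Be,DDGKM}.
\begin{enumerate}
\item[(B1)] The band relations present both the group $B_n$ and the monoid $M$.
\item[(B2)] Conjugation by $\delta$ permutes the bands. Each band, and each side of a band relation, divides $\delta$ in $M$ from the left and from the right. Any two consecutive letters of a band word for $\delta$ form a side of a band relation.
\item[(B3)] Write $x\leq y$ if $x^{-1}y\in M$. This is a lattice order on $B_n$. For all $x,y$ there is an $l$ with $y\leq x\delta^l$.
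\end{enumerate}
For $P\in M$, let $B(P)\subset B_n$ be the subgroup generated by the letters of a band word for $P$. By (B1), it does not depend on the word.

\begin{definition}
Let $X=t_1\cdots t_r$ be a word in the bands. The group $G(X)$ is obtained from $B_n$ by adding generators $x_1,\dots,x_r$ and the following relations, in which $\bar x_j=\delta^{-1}x_j\delta$.
\begin{enumerate}
\item[(R1)] $x_jt_jx_j=t_jx_jt_j$, and $x_j$ commutes with $B(\delta t_j^{-1})$.
\item[(R2)] $x_i$ commutes with $\bar x_j$ for all $i<j$.
\end{enumerate}
\end{definition}

Since $\delta=(\delta t_j^{-1})t_j$, relation (R1) implies
\begin{equation}\label{bar}
\bar x_j=t_j^{-1}x_jt_j=x_jt_jx_j^{-1},\qquad x_j=\bar x_j^{-1}t_j\bar x_j .
\end{equation}
The next theorem justifies regarding $G(X)$ as the secondary braid group of $X\delta^2$.

\begin{theorem}\label{band}
\begin{enumerate}
\item A positive word $\tilde\beta$ of thickness at least two is conjugate to $X\delta^2$, for a band word $X$ with $\scb(\tilde\beta)\cong G(X)$.
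\item Up to isomorphism, $G(X)$ depends only on the element of $M$ represented by $X$. For $U,V\in M$,
\[
G(U)\cong G(\delta U\delta^{-1})\qquad\text{and}\qquad G(UV)\cong G(V\,\delta^2U\delta^{-2}).
\]
\end{enumerate}
\end{theorem}

That non-split positive braid links have representatives in $M$ divisible by $\delta$ is due to Banfield~\cite{Ban}, building on work of Rudolph~\cite{R}. Section~\ref{frames} refines this to higher powers of $\delta$ and keeps track of the group. Sections~\ref{chords} and~\ref{frames} prove part~(1) of Theorem~\ref{band}, and Section~\ref{moves} proves part~(2). In Section~\ref{conclusion} we deduce Theorem~\ref{main}. That last step adapts to the monoid $M$ an observation of Orevkov, recorded in~\cite{Fi} and used in~\cite{BL}: a spare Garside element turns conjugations into cyclic shifts.

\begin{proof}[Proof of Corollary~\ref{powers}]
Every generator occurs in $\tilde\alpha$ and in $\tilde\beta$. Choosing one occurrence of each and repeating the choice $k$ times gives $k$-frames in $\tilde\alpha^k$ and $\tilde\beta^k$. Now apply Theorem~\ref{main}.
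\end{proof}

\begin{proof}[Proof of Corollary~\ref{torus}]
Torus links are prime, so $\tilde\beta$ has thickness at least two. The word $(\s_1\cdots\s_{p-1})^q$ has thickness $q$. Its group is identified with the discriminant knot group in the proof of \cite[Corollary~1]{BL}, by means of~\cite{L}, and that step does not use $p\leq q$. The claim follows from Theorem~\ref{main}.
\end{proof}

\section{Examples}

We begin with a small instance of Theorem~\ref{band}. The linking graph of
\[
\tilde\beta=\s_2\s_1\s_3\s_2\s_1\s_3\s_2\in B_4
\]
consists of two triangles with a common edge. The last six letters form a $2$-frame, and $\s_1^{-1}\beta\s_1=a_{31}\delta^2$. We have $a_{31}=\s_1^{-1}\s_2\s_1$ and $\delta a_{31}^{-1}=\s_3\s_1$. Thus $G(a_{31})$ arises from $B_4$ by adding one generator that commutes with $\s_1$ and $\s_3$ and satisfies the braid relation with $\s_2$. This is the Artin group of type $D_4$.

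\medskip

The next example shows that Theorem~\ref{main} cannot be obtained from braid relations, elementary conjugations and the evident symmetries alone. In $B_6$, let
\[
C=\s_3\,\s_2\s_4\,\s_1\s_3\s_5\,\s_2\s_4\,\s_3
\]
be the crossing of the first three strands with the last three, and put
\[
\tilde\alpha=\s_1^3\s_2^5\,\s_4^3\s_5^5\,C^2,\qquad
\tilde\beta=\s_2^3\s_1^5\,\s_4^3\s_5^5\,C^2 .
\]
Since $C^2$ commutes with $\s_1$ and $\s_2$, these braids are conjugate by $\s_1\s_2\s_1$. Both words have a $3$-frame. One layer consists of a $\s_1$ and a $\s_5$ from the beginning of the word, together with the first three letters of $C^2$. The other two are the factors $\s_1\s_3\s_5\s_2\s_4$ in the two copies of $C$. Hence $\scb(\tilde\alpha)\cong\scb(\tilde\beta)$.

Each closure has two components, and each component is the closure of $\s_1^3\s_2^5$ or of $\s_2^3\s_1^5$. Braid relations and elementary conjugations induce moves of the same kind, or no move, on the components. No braid relation applies to any cyclic shift of these two words. So the numbers of letters $\s_1$ in the two components are preserved. They are $3,3$ for $\tilde\alpha$ and $5,3$ for $\tilde\beta$. Reading a word backwards keeps these numbers, and the reflection $\s_i\mapsto\s_{6-i}$ exchanges $3,3$ with $5,5$. No combination of these operations leads from $\tilde\alpha$ to $\tilde\beta$.

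\medskip

Finally, the word $\s_1^4\s_2^3\s_1\s_3\s_2^3\s_3$ from \cite[Section~2]{BL} has thickness two but violates condition~(1). A $3$-frame would need both a third $\s_3$ and a third alternation between $\s_1$ and $\s_2$.

\section{Chord interpretation of the cycle relation}\label{chords}

Write the letters of $\tilde\beta$ in order around a circle. A \emph{chord} is an unordered pair $[pq]$ of letters from one column, drawn as a straight segment. Two chords are \emph{independent} if they are disjoint, or if their columns are neither equal nor adjacent. Let $C(\tilde\beta)$ be the group generated by the chords, with the following relations.
\begin{enumerate}
\item[(C1)] $[qr][pq]=[pq][pr]=[pr][qr]$ whenever $p,q,r$ lie in one column in this cyclic order.
\item[(C2)] Independent chords commute.
\item[(C3)] Crossing chords of adjacent columns satisfy the braid relation.
\end{enumerate}
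Within one column, these are the band relations. We use two consequences of (C1) freely. The chords $[pq]$ and $[p'q]$ are conjugate under $[pp']^{\pm1}$. The chords within a set $S$ of letters are generated by those ending at any fixed element of $S$.

A chord divides the letters of an adjacent column into two sets, its \emph{sides}. Two partitions of a set into two non-empty parts always separate a common pair of elements. This gives:
\begin{enumerate}
\item[($*$)] If two chords each cross some chord of a column adjacent to both, then some chord of that column crosses both of them.
\end{enumerate}

\begin{lemma}\label{crossing}
Suppose that the chords of two adjacent columns are mapped to a group in such a way that (C1) and (C2) hold. If (C3) holds for one crossing pair, then it holds for all.
\end{lemma}

\begin{proof}
The chords that cross $c$ are those joining its two sides. Any two of them are conjugate by chords within the sides, and these commute with $c$. So the validity of (C3) for a crossing pair $(c,d)$ does not depend on $d$, and by symmetry it does not depend on $c$. Given crossing pairs $(c,d)$ and $(c',d')$, choose $d''$ crossing $c$ and $c'$ by ($*$), and pass through $(c,d'')$ and $(c',d'')$.
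\end{proof}

\begin{proposition}\label{chordpres}
Viewing bricks as chords defines an isomorphism from $\scb(\tilde\beta)$ to $C(\tilde\beta)$.
\end{proposition}

\begin{proof}
In $\scb(\tilde\beta)$, the bricks of a column satisfy Artin's relations. The formula for the bands therefore assigns an element to each chord, and the band relations hold. Chords of distant columns clearly commute.

Fix a column and a brick $a$ in an adjacent one. The letters of the column form three intervals $I_-,I,I_+$, which lie before, between and after the two letters of $a$. The generator $s_a$ commutes with the bricks inside each interval. Suppose that $I_-$ and $I_+$ are non-empty, and let $c$ be the chord from the last letter of $I_-$ to the first letter of $I_+$. If $I$ is empty, then $c$ is a brick not linked with $a$. Otherwise $a$ is linked with two bricks $j<k$, and
\[
c=s_k\cdots s_{j+1}\,s_j\,s_{j+1}^{-1}\cdots s_k^{-1}=s_j^{-1}\cdots s_{k-1}^{-1}\,s_k\,s_{k-1}\cdots s_j .
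\]
In this case the cycle relation is equivalent to $cs_a=s_ac$. Either way $s_a$ commutes with $c$, and hence with every chord of the column that is disjoint from $a$.

Now take two disjoint chords in adjacent columns. As intervals of the word they are disjoint or nested. So one of them lies in the subgroup generated by bricks disjoint from the other, which proves (C2). If two chords $c,d$ cross, then one of the bricks between the ends of $d$ crosses $c$, and one of the bricks between the ends of $c$ crosses that brick. Crossing bricks are linked, so Lemma~\ref{crossing} gives (C3).

Conversely, the formula for $c$ shows that the cycle relations hold in $C(\tilde\beta)$, and the other relations of $\scb(\tilde\beta)$ hold there as well. The two resulting maps are mutually inverse.
\end{proof}

A $2$-frame amounts to a chord $b_i$ in each column $i$ such that $b_i$ crosses $b_{i+1}$.

\begin{lemma}\label{twoframe}
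The following are equivalent: the word has thickness at least two; it has a $2$-frame; every column contains a brick and the linking graph is connected.
\end{lemma}

\begin{proof}
The bricks of a column form a path in the linking graph. As we just saw, two adjacent columns contain linked bricks if and only if they contain crossing chords. So a $k$-frame with $k\geq2$ makes the graph connected.

Conversely, suppose that any two adjacent columns contain crossing chords. Choose $b_1$ so that it crosses a chord of column $2$. Given $b_i$, use ($*$) to choose $b_{i+1}$ crossing $b_i$ and also some chord of column $i+2$, if that column exists.
\end{proof}

Fix a $2$-frame. A \emph{star chord at $p$} joins a letter $p$ outside the frame to one of the two frame letters in its column.

\begin{proposition}\label{starpres}
The group $C(\tilde\beta)$ is presented by the chords $b_i$ and the star chords, with the following relations.
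\begin{enumerate}
\item[(S0)] The $b_i$ satisfy Artin's relations for $B_n$.
\item[(S1)] Relation (C1) holds for each letter $p$ outside the frame, together with the two frame letters of its column.
\item[(S2)] Each star chord commutes with the $b_j$ that are independent of it.
\item[(S3)] For any two letters $p\neq q$ outside the frame, one independent pair of star chords, one at $p$ and one at $q$, commutes. The pair may be chosen arbitrarily.
\end{enumerate}
\end{proposition}

\begin{proof}
These relations hold in $C(\tilde\beta)$, and the chords in question generate it. It remains to define all chords in the group $H$ presented by (S0)--(S3), and to verify (C1)--(C3) there.

\emph{One column.} Let $b=[ff']$ be the frame chord. If $p$ and $q$ lie on the same side of $b$, there is just one disjoint pair of star chords at $p$ and $q$. If they lie on opposite sides there are two, and by (S1) one pair is conjugate to the other under $b$. So all such pairs commute in $H$.

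We construct, by induction on the number of letters, a homomorphism to $H$ from the braid group on the letters of the column. It is to send $b$ and the star chords to the generators of the same name. Let $q$ be a letter outside the frame that is next to $f$ in its column, and suppose that the homomorphism is defined on the set $S$ of the other letters. By Artin's presentation, it extends over $[qf]$ if $[qf]$ commutes with the chords within $S\setminus\{f\}$ and satisfies the braid relation with one chord of $S$ ending at $f$. The first condition holds because those chords are generated by the star chords $[pf']$, which are disjoint from $[qf]$. The second holds for $b$, by (S1). Relation (S1) also shows that $[qf']$ has the right image. Thus all chords are defined in $H$, and the band relations hold in each column.

\emph{Distant columns.} The chords of a column are generated by its frame chord and any one star chord at each remaining letter. By (S0)--(S3), the chords of distant columns therefore commute.

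\emph{Adjacent columns.} Let $[ee']$ and $[ff']$ be the frame chords. Of the two star chords at $p$, one is disjoint from the frame chord of the other column, and one crosses it. Call the first $p_s$ (short) and the second $p_l$ (long). They are conjugate under the frame chord of their own column.

Let $p$ be in the column of $e$, and $q$ in that of $f$, both outside the frame. By (S2), if one of the pairs $(p_s,q_s)$, $(p_l,q_s)$, $(p_s,q_l)$ commutes, then all three do. If $p_l$ and $q_l$ cross, (S3) concerns one of these three pairs. Suppose instead that they are disjoint, and choose names so that $q$ lies between $f$ and $e$. Then $q_l=[qf']$. Since $p_l$ separates $f$ from $f'$, it separates $f$ from $q$. So the letters lie in the order $f,p,q,e$. The other three pairs then cross, and (S3) concerns $(p_l,q_l)$.

Call a chord \emph{anchored} if at least one of its ends is in the frame. We have shown that disjoint anchored chords commute. Next let $c$ be anchored, and let $d$ be any chord of the other column that is disjoint from $c$. If the side of $c$ containing $d$ contains a frame letter, then $d$ is generated by anchored chords on that side, and so it commutes with $c$. This covers all cases in which $c$ is a frame chord or a long chord. In the remaining case $c=q_s=[qf]$, say, and $d$ lies in the arc between $f$ and $q$. Then $d$ is disjoint from $[ff']$ and from $q_l$. It commutes with both of them, and hence with $q_s$.

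Finally, let $c$ and $d$ be arbitrary disjoint chords. Either the side of $c$ containing $d$, or the side of $d$ containing $c$, contains a frame letter; otherwise the frame chords could not cross. So one of $c,d$ is generated by anchored chords disjoint from the other, and the two commute. This proves (C2). Relation (C3) follows from (S0) and Lemma~\ref{crossing}.
\end{proof}

\section{From frames to band words}\label{frames}

Let $\tilde\beta$ have a $k$-frame, and repeat the word periodically in both directions. We can number the frame letters of column $i$ as $(i,l)$, $l\in\Z$, so that they occur in the order
\[
\cdots<(i+1,l)<(i,l)<(i+1,l+1)<\cdots .
\]
A shift by one period adds $k$ to $l$. Up to commutation of distant generators, the frame letters spell $\cdots\delta\delta\delta\cdots$, with $l$ counting the copies of $\delta$.

A \emph{slice} is a vector $m\in\Z^{n-1}$ with $m_{i+1}-m_i\in\{0,1\}$ for all $i$. We identify it with the set of letters $(i,l)$ with $l\leq m_i$, which is an initial segment of any two adjacent columns. For example, the frame letters before a given position form a slice. We write $m+1$ for the slice with all entries increased by one.

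For slices $m\leq m'$, multiply the letters of $m'\setminus m$ in any order that respects their order in equal and adjacent columns. The result is independent of this choice. So there are unique braids $g(m)$, with $g(0)=1$, such that this product equals $g(m)^{-1}g(m')$. They satisfy $g(m+1)=\delta g(m)$. The braid
\[
c(m)=g(m)^{-1}g(m+1)=g(m)^{-1}\delta\, g(m)
\]
is a product of all the generators, each taken once.

\begin{lemma}\label{slices}
The braids $t_i=g(m)\s_ig(m)^{-1}$ are bands. The group $B(\delta t_i^{-1})$ is generated by the $t_j$ for which $\s_j$ precedes $\s_i$ in $c(m)$, together with the $t_it_jt_i^{-1}$ for which $\s_j$ follows $\s_i$.
\end{lemma}

\begin{proof}
Suppose that the $t_i$ are bands for some slice $m$. In the order given by $c(m)$, they form a band word for $\delta$. By (B2), we can move $t_i$ to the end of this word by band relations. This replaces each later letter $t_j$ by the band $t_it_jt_i^{-1}$, and the second claim follows. If $\s_i$ comes first in $c(m)$, we also obtain the first claim for the slice with one more letter in column $i$. The first claim holds for constant slices by (B2), and every slice is obtained from a constant one by adding letters.
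\end{proof}

For a letter $p$ of $\tilde\beta$ outside the frame, in column $i$, let $m^p$ be the slice before $p$, and put $t_p=g(m^p)\s_ig(m^p)^{-1}$. Let $X$ be the product of the bands $t_p$, in the order of the word. If $m^0$ is the slice at the beginning of $\tilde\beta$, then $g(m^0)\beta=Xg(m^0+k)$. In other words,
\begin{equation}\label{gather}
g(m^0)\,\beta\,g(m^0)^{-1}=X\delta^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{band}(1)]
By Lemma~\ref{twoframe} we may take $k=2$. We rewrite the presentation of $G(X)$ as that of Proposition~\ref{starpres}. For $p$ in column $i$, put
\[
y_p^-=g(m^p)^{-1}x_p\,g(m^p),\qquad y_p^+=\s_i^{-1}y_p^-\s_i .
\]
We let $\s_i$ stand for $b_i$. We let $y_p^-$ and $y_p^+$ stand for the star chords from $p$ to the preceding and the following frame letter of its column, that is, to $(i,m^p_i)$ and $(i,m^p_i+1)$. The relations of $B_n$ are then (S0).

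The braid relation in (R1) becomes $y_p^+y_p^-=y_p^-\s_i=\s_iy_p^+$, which is (S1). By Lemma~\ref{slices}, the rest of (R1) says the following for $j\neq i$:
\begin{equation}\label{order}
\parbox{0.8\textwidth}{$\s_j$ commutes with $y_p^-$ if it precedes $\s_i$ in $c(m^p)$, and with $y_p^+$ if it follows $\s_i$.}
\end{equation}
For distant $j$, this means that $\s_j$ commutes with both. For $j=i\pm1$, exactly one frame letter of column $j$ lies between $(i,m^p_i)$ and $(i,m^p_i+1)$. It comes after $p$ precisely when $\s_j$ precedes $\s_i$ in $c(m^p)$. So \eqref{order} says that $b_j$ commutes with the star chord at $p$ that is disjoint from it. This is (S2).

Now let $m$ be a slice with $m^p\leq m\leq m^p+1$. Then $g(m^p)^{-1}g(m)$ is an initial part of a word for $c(m^p)$. Conjugating $y_p^-$ by its letters one at a time and using \eqref{order}, we find that
\begin{equation}\label{transport}
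g(m)^{-1}x_p\,g(m)\ \text{ is the star chord from $p$ to $(i,m_i)$.}
\end{equation}

Let $p<q$ be letters of $\tilde\beta$ outside the frame, in columns $i$ and $j$. Then $m^p\leq m^q\leq m^p+2$. The componentwise maximum $m$ of $m^p$ and $m^q-1$ is a slice, and
\begin{equation}\label{between}
m^p\leq m\leq m^p+1,\qquad m^q\leq m+1\leq m^q+1 .
\end{equation}
We have $g(m)^{-1}\bar x_q\,g(m)=g(m+1)^{-1}x_q\,g(m+1)$. By \eqref{transport}, relation (R2) for $p$ and $q$ is thus equivalent to the commutation of the star chords $[pe]$ and $[qf]$, where $e=(i,m_i)$ and $f=(j,m_j+1)$.

It remains to check that these chords are independent. Assume $|i-j|\leq1$. Let $p'$ and $e'=(i,m_i+2)$ be the translates of $p$ and $e$ by one period. Clearly $p<q<p'$. Since slices are initial segments of adjacent columns, $e<f<e'$. Finally, \eqref{between} gives $e<q<e'$ and $p<f<p'$. So $q$ and $f$ come after both $p$ and $e$, and before both $p'$ and $e'$. On the circle, the two chords are disjoint.

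Thus the relations (R2) are a choice of relations (S3). Propositions~\ref{chordpres} and~\ref{starpres} give $G(X)\cong\scb(\tilde\beta)$.
\end{proof}

\section{Rotation and band relation invariance}\label{moves}

In this section we prove Theorem~\ref{band}(2). Every isomorphism will be the identity on $B_n$.

The substitution $x_j\mapsto\delta x_j\delta^{-1}$ conjugates all the relations (R1) and (R2) by $\delta$. This proves $G(X)\cong G(\delta X\delta^{-1})$, where $X$ is conjugated letter by letter.

Next, replace the first generator $x_1$ by $x'=\delta^2x_1\delta^{-2}$, and put $t'=\delta^2t_1\delta^{-2}$. Relation (R1) for $x'$ and $t'$ is a conjugate of (R1) for $x_1$ and $t_1$. Since $\bar x'=\delta x_1\delta^{-1}$, the relation $[x_j,\bar x']=1$ is a conjugate of $[\bar x_j,x_1]=1$. Hence
\[
G(t_1t_2\cdots t_r)\cong G(t_2\cdots t_r\,t').
\]
Repeating this gives the last isomorphism of the theorem.

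By (B1), it remains to treat a band relation applied to two consecutive letters. We call them $t_1,t_2$, and their generators $x_1,x_2$. By (B2), we can write $\delta=vt_1t_2$ with $v\in M$.

\medskip

\emph{Commuting bands.} Here $\delta=vt_2t_1$ as well. So $x_1$ commutes with $t_2$, and $x_2$ commutes with $t_1$. By \eqref{bar}, each of the relations $[x_1,\bar x_2]=1$ and $[x_2,\bar x_1]=1$ is equivalent to $[x_1,x_2]=1$. No other relation depends on the order of the two letters.

\medskip

\emph{Triangles.} Suppose that $t_1t_2=t_2t_3=t_3t_1$, and read indices modulo three. Then $\delta t_k^{-1}=vt_{k-1}$. So (R1) for the letter $t_k$ says that $x_k$ satisfies the braid relation with $t_k$ and commutes with $t_{k-1}$ and with $B(v)$. In $G(Ut_1t_2V)$, put
\[
x_3=x_2^{-1}x_1x_2 .
\]
We check that $x_2,x_3$ satisfy the relations of $G(Ut_2t_3V)$.

\begin{enumerate}
\item[(i)] $x_1x_2=x_2x_3=x_3x_1$. Since $x_1$ commutes with $t_3$, it satisfies the braid relation with $t_3t_1t_3^{-1}=t_2$. Since it commutes with $\bar x_2$, it also does so with $\bar x_2^{-1}t_2\bar x_2=x_2$. This gives the claim.

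\item[(ii)] $x_3$ commutes with $B(v)$ and with $t_2$. The first statement is clear. For the second, conjugation by $x_2$ takes $x_3$ to $x_1$, and it takes $t_2$ to $\bar x_2$.

\item[(iii)] $x_3t_3x_3=t_3x_3t_3$. Since $x_2$ commutes with $t_1$, the element $x_3$ satisfies the braid relation with $t_1$. By (ii), it also does so with $t_2^{-1}t_1t_2=t_3$.

\item[(iv)] $x_2$ commutes with $\bar x_3$. By (ii) and (iii), formula \eqref{bar} applies, so $\bar x_3=x_3t_3x_3^{-1}$. By (i), $x_2=x_3x_1x_3^{-1}$. And $x_1$ commutes with $t_3$.

\item[(v)] Relation (R2) holds between $x_3$ and the letters of $U$ and $V$. Indeed, $x_3\in\langle x_1,x_2\rangle$ and $\bar x_3\in\langle\bar x_1,\bar x_2\rangle$.
\end{enumerate}

We obtain a homomorphism $G(Ut_2t_3V)\to G(Ut_1t_2V)$. By symmetry, the groups of the three words are joined by a cycle of three such homomorphisms. By (i), the substitution $(x_1,x_2)\mapsto(x_2,x_2^{-1}x_1x_2)$ returns to the original pair after three steps. So each composite around the cycle is the identity, and the three maps are isomorphisms. This completes the proof of Theorem~\ref{band}. \qed

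\section{Conclusion}\label{conclusion}

We now prove Theorem~\ref{main}. Left multiplications, and right multiplication by $\delta$, are automorphisms of the lattice $(B_n,\leq)$. Hence so is
\[
\varphi(x)=\alpha\,x\,\delta^{-2},
\]
and $\varphi$ commutes with right multiplication by $\delta$. Let $\mathcal X=\{x\in B_n: x\leq\varphi(x)\}$. For $x\in\mathcal X$ we have
\[
x^{-1}\alpha x=P_x\delta^2,\qquad\text{where }P_x=x^{-1}\varphi(x)\in M,
\]
and we put $G_x=G(P_x)$. By Theorem~\ref{band}(1), both $\scb(\tilde\alpha)$ and $\scb(\tilde\beta)$ occur among the groups $G_x$. We will show that all these groups are isomorphic. The interpolation by meets in the next lemma is a standard device of Garside theory, see~\cite{DDGKM}.

\begin{lemma}\label{cyclic}
Let $x,y\in\mathcal X$. Then $x\delta^{\pm1}\in\mathcal X$ and $G_{x\delta}\cong G_x$. If $x\leq\varphi^N(y)$ and $y\leq\varphi^N(x)$ for some $N\geq0$, then $G_x\cong G_y$.
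\end{lemma}

\begin{proof}
The first claim follows from $P_{x\delta}=\delta^{-1}P_x\delta$ and Theorem~\ref{band}(2).

Suppose next that $x\leq y\leq\varphi(x)$. Put $U=x^{-1}y$ and $V=y^{-1}\varphi(x)$. Then $P_x=UV$ and $P_y=V\delta^2U\delta^{-2}$, so $G_x\cong G_y$ by Theorem~\ref{band}(2). In particular, $G_{\varphi(x)}\cong G_x$.

If $x\leq y\leq\varphi^N(x)$, put $y_j=y\wedge\varphi^j(x)$. Then $y_0=x$ and $y_N=y$, and
\[
y_j\leq y_{j+1}\leq\varphi(y)\wedge\varphi^{j+1}(x)=\varphi(y_j).
\]
So again $G_x\cong G_y$. In general, apply this to $x\leq\varphi^N(y)\leq\varphi^{2N}(x)$.
\end{proof}

Condition~(1) of Theorem~\ref{main} is a special case of condition~(2), so we assume the latter. If no letter needs to be inserted, insert an arbitrary one. Cyclic shifts preserve frames, so we may take the inserted letter $\s_i$ to be the last one. We obtain a positive word $w\s_i$ of thickness at least $2k+1$, where $w$ is conjugate to $\alpha^k$.

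By \eqref{gather} and Lemma~\ref{slices}, there is a braid $g$ such that $gw\s_ig^{-1}=X\delta^{2k+1}$ with $X\in M$, and such that $t=g\s_ig^{-1}$ is a band. Therefore $\alpha^k$ is conjugate to
\[
\delta^{2k+1}t^{-1}X=u\cdot\delta^{2k}X\delta^{-2k}\cdot\delta^{2k},\qquad\text{where }u=\delta\,(\delta^{2k}t\delta^{-2k})^{-1}\in M.
\]
With $\psi=\varphi^k$, this means that some $z\in B_n$ satisfies
\[
z\leq zu\leq\psi(z).
\]
Since $u^{-1}\delta$ is a single band, no element lies strictly between $zu$ and $z\delta$.

\begin{lemma}\label{oneclass}
For each $y\in\mathcal X$ there are $j\in\Z$ and $N\geq0$ such that
\[
z\delta^j\leq\psi^N(y)\qquad\text{and}\qquad y\leq\psi^N(z\delta^j).
\]
\end{lemma}

\begin{proof}
The sequences $\psi^N(y)$ and $\psi^N(z)$ increase with $N$, so we may use a different $N$ for each inequality. Call $j$ \emph{admissible} if $z\delta^j\leq\psi^N(y)$ for some $N\geq 0$. By (B3), all sufficiently negative $j$ are admissible. If all $j$ are admissible, choose $j$ with $y\leq z\delta^j$, and we are done.

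Otherwise, some $j$ is admissible while $j+1$ is not. For large $N$, the element $y'=\psi^N(y)\delta^{-j}$ of $\mathcal X$ then satisfies $\psi(z)\leq y'$ and $z\delta\not\leq y'$. Hence $zu\leq y'\wedge z\delta<z\delta$, and so
\[
y'\wedge z\delta=zu\leq\psi(z).
\]
We claim that $y'\wedge z\delta^l\leq\psi^l(z)$ for all $l\geq0$. This is clear for $l=0$. If it holds for $l$, then
\[
y'\wedge z\delta^{l+1}\leq y'\delta\wedge z\delta^{l+1}=(y'\wedge z\delta^l)\,\delta\leq\psi^l(z\delta).
\]
Since also $y'\leq\psi^l(y')$, it follows that
\[
y'\wedge z\delta^{l+1}\leq\psi^l(y'\wedge z\delta)\leq\psi^{l+1}(z).
\]
For large $l$ we have $y'\leq z\delta^l$, and the claim becomes $y'\leq\psi^l(z)$. Thus $y\leq y'\delta^j\leq\psi^l(z\delta^j)$.
\end{proof}

Let $y_1,y_2\in\mathcal X$, with exponents $j_1,j_2$ as in Lemma~\ref{oneclass}. Each of $y_1\delta^{-j_1}$ and $y_2\delta^{-j_2}$ is bounded above by an iterate of the other under $\varphi$. Lemma~\ref{cyclic} now gives $G_{y_1}\cong G_{y_2}$, which proves Theorem~\ref{main}. \qed

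\medskip

To remove condition~(2) from Theorem~\ref{main}, it would suffice to show that $G(X)$ depends only on the conjugacy class of $X\delta^2$. We have not been able to decide this.

\end{document}
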